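\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\lr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Derived Hall numbers for tame quivers]{A counting proof of the rationality of derived Hall numbers for tame quivers}
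\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan and Zhang proved that the derived Hall numbers of a Dynkin or tame quiver are rational functions of the size of the ground field. We give a short proof that starts from the classification of representations and assumes no result on Hall polynomials. The rational functions obtained are valid in all characteristics at once.
\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of a quiver over a finite field was introduced by Ringel \cite{R90,R90a}. Its structure constants, the Hall numbers, count subrepresentations with prescribed isomorphism type and quotient. Through the work of Ringel and Green \cite{Gr} it became a standard model for the positive part of a quantum group.

In many cases Hall numbers are polynomials in the size of the field. This is classical for the Jordan quiver \cite{Mac}. It is due to Ringel \cite{R90} for Dynkin quivers, and to Ringel \cite{R93} and Guo \cite{Guo} for cyclic quivers. For tame quivers, Hubery \cite{Hub} used Green's formula to treat sums of Hall numbers over decomposition classes. Deng and Ruan \cite{DR} treated individual Hall numbers, first for domestic weighted projective lines and then, through the Drinfeld double, for tame quivers. G.~Zhang \cite[Section 5]{GZ} gives another approach, for modules whose homogeneous summands lie over rational points.

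To\"en \cite{Toen} and Xiao and Xu \cite{XX} extended Hall algebras to derived categories. Ruan and Zhang \cite{RZ} then showed that, for a Dynkin or tame quiver, each derived Hall number is given by a rational function along conservative field extensions. The difficulty is that a sum over intermediate objects may have an index set that grows with the field. For the Kronecker quiver over $\mathbb{F}_q$, the two simple modules already have $q+1$ indecomposable extensions. The proof in \cite{RZ} avoids such sums by a case analysis, using the associativity of the derived Hall algebra, rotation of triangles and tilting. Its inductions start from the existence of Hall polynomials for cyclic quivers, for tame quivers and for domestic weighted projective lines.

Our aim is to prove their theorem without these tools. We allow the index sets to grow, and count their elements (Lemma \ref{sum}). The class of functions under study is then closed under summation over modules of bounded dimension, and three steps remain. A direct count of morphisms with a given cone reduces the theorem to ordinary Hall numbers. Sorting homomorphisms by their images controls multiplication, on either side, by the sum $\one_d$ of all modules of dimension vector $d$. Finally, triangular recursions produce from the $\one_d$ all preprojective and preinjective modules, and all nilpotent representations of a cyclic quiver. This suffices, because left multiplication by a regular module can be computed from \emph{right} multiplication by preprojective modules and products inside tubes.

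Most ingredients have precedents. Our types are the decomposition sequences of \cite{DR}, extended to complexes, and configurations of tubes are counted as in \cite[Section 4]{Hub}. Formula \eqref{formula} is a closed form of To\"en's relations \cite[Proposition 7.1]{Toen}; H.~Zhang \cite{HZ} has similar formulas for periodic complexes. Sorting by images is Ringel's device in the representation-directed case \cite{R90}. The recursions come from \cite{Mac,Re03,Re06,VV}, as indicated where they occur. What we contribute is their combination into a proof of the theorem.

Section 2 recalls the classification, counts cones and defines types. Section 3 states the Main Theorem and proves the two counting lemmas. Section 4 deals with cyclic quivers, and Section 5 with Dynkin and tame quivers together.

\section{Preliminaries}

\subsection{}
Fix a quiver $Q$ whose underlying graph is Dynkin or extended Dynkin. The letter $k$ stands for a varying finite field, $q=|k|$, and $k_r$ is the extension of $k$ of degree $r$. Let $\J_m(k)$ be the category of finite dimensional nilpotent representations of the oriented cycle with $m\geq1$ vertices. Its indecomposables are uniserial, and are classified by top and length.

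Let $\A_k$ be the category of finite dimensional representations of $Q$ over $k$. If $Q$ is an oriented cycle, we also allow the choice $\A_k=\J_m(k)$, which is the one made in \cite{RZ}. Objects of $\A_k$ are called modules. The category is hereditary, and the Euler form $\lr{M,N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ depends only on the dimension vectors.

Every module is a direct sum $M=M_\cP\oplus M_\cR\oplus M_\cI$ of a preprojective, a regular and a preinjective module. All modules count as preprojective if $Q$ is Dynkin, and as regular if $Q$ is an oriented cycle. We use the following standard facts; see \cite{Dlab} and the summary in \cite[Section 1]{Hub}.

\begin{itemize}
\item[(C1)] A non-regular indecomposable $M$ is exceptional, that is, $\End M=k$ and $\Ext^1(M,M)=0$. Exceptional modules are determined by their dimension vectors. The dimension vectors of the indecomposable preprojective and preinjective modules are independent of $k$. They are pairwise non-proportional, and none is proportional to that of a non-zero regular module over any field.

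\item[(C2)] The regular modules form an exact abelian subcategory closed under extensions, which is a direct sum of tubes. Call the non-homogeneous tubes \emph{special}; for an oriented cycle, the special tube is the nilpotent one. Each special tube is equivalent to some $\J_m(k)$, and for acyclic $Q$ its simple objects are exceptional. The finite list of special tubes, with the cyclically ordered dimension vectors of their simple objects, is independent of $k$.

\item[(C3)] Call the other tubes \emph{ordinary}. There are none in the Dynkin and nilpotent cases. Otherwise they are indexed by the closed points of $\mathbb{P}^1_k$, with a fixed number of rational points removed. A tube of degree $r$ is equivalent to $\J_1(k_r)$, and its simple object has dimension vector $r\delta$, where $\delta$ is the minimal positive imaginary root. In particular, the number $n_r(q)$ of ordinary tubes of degree $r$ is a polynomial in $q$ over $\mathbb{Q}$.

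\item[(C4)] By a \emph{block} we mean the category of all regular modules, or $\add M$ for a non-regular indecomposable $M$. The blocks have a total order, independent of $k$, with the preprojective ones first and the preinjective ones last, such that $\Hom(N,M)=0=\Ext^1(M,N)$ when $M$ lies in an earlier block than $N$.
\end{itemize}

\subsection{}
Put $a_X=|\Aut X|$. Sums over objects always run over isomorphism classes. The Hall number $g_{M,N}^L$ is the number of submodules $U\subseteq L$ with $U\cong N$ and $L/U\cong M$. The rule $[M][N]=\sum_Lg_{M,N}^L[L]$ defines an associative $\mathbb{Q}$-algebra, the Hall algebra of $\A_k$. Clearly
\begin{equation}\label{split}
[M][N]=[M\oplus N]\qquad\text{if }\Hom(N,M)=0=\Ext^1(M,N).
\end{equation}
By the Riedtmann--Peng formula \cite{Rie,Peng}, the number of classes in $\Ext^1(M,N)$ with middle term isomorphic to $L$ is
\begin{equation}\label{RP}
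|\Hom(M,N)|\,\frac{a_Ma_N}{a_L}\,g_{M,N}^L.
\end{equation}

For $X,Y,L\in D^b(\A_k)$, let $\Hom(Y,L)_X$ be the set of morphisms $Y\to L$ with cone isomorphic to $X$. The \emph{derived Hall number} \cite{Toen,XX} is
\begin{equation}\label{defF}
F_{X,Y}^L=\frac{|\Hom(Y,L)_X|}{a_Y}\cdot\frac{\{Y,L\}}{\{Y,Y\}},
\end{equation}
where $\{Y,L\}=\prod_{i>0}|\Hom(Y[i],L)|^{(-1)^i}$.

Write $X_i=H^i(X)$. Since $\A_k$ is hereditary, $X\cong\bigoplus_iX_i[-i]$, and a morphism $f\colon Y\to L$ amounts to an arbitrary choice of components $f_i\in\Hom(Y_i,L_i)$ and $\varepsilon_i\in\Ext^1(Y_{i+1},L_i)$.

\begin{lemma}\label{cone}
For $X,Y,L\in D^b(\A_k)$, the number $|\Hom(Y,L)_X|$ equals
\begin{equation}\label{formula}
\sum\prod_{i\in\mathbb{Z}}|\Ext^1(Y_{i+1},L_i)|\,q^{\lr{K_{i+1},C_i}}\,
\frac{a_{K_{i+1}}a_{W_i}a_{C_i}}{a_{X_i}}\,
g_{W_i,K_i}^{Y_i}\,g_{C_i,W_i}^{L_i}\,g_{K_{i+1},C_i}^{X_i},
\end{equation}
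where the sum runs over all families of modules $(K_i,W_i,C_i)_{i\in\mathbb{Z}}$ with $\dim K_i\leq\dim Y_i$ and $\dim W_i,\dim C_i\leq\dim L_i$.
\end{lemma}

\begin{proof}
Let $f$ have cone $Z$, and put $K_i=\Ker f_i$ and $C_i=\Coker f_i$. Pullback and pushout give a linear map
\[
p_i\colon\Ext^1(Y_{i+1},L_i)\longrightarrow\Ext^1(K_{i+1},C_i),
\]
which is onto because $\Ext^2=0$. We claim that $H^i(Z)$ is the middle term of $p_i(\varepsilon_i)$.

We may take $i=0$. Let $\iota\colon K_1[-1]\to Y$ and $\pi\colon L\to C_0$ be the evident maps, and let $Z'$ and $Z''$ be the cones of $f\iota$ and $\pi f\iota$. The map $\pi f\iota$ represents $p_0(\varepsilon_0)$, so $Z''$ is the middle term of this class. Complete the pairs $(\iota,1_L)$ and $(1_{K_1[-1]},\pi)$ to morphisms of triangles. In cohomology they give morphisms from the exact sequence $0\to L_0\to H^0(Z')\to K_1\to0$ to the exact sequences
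\[
0\to C_0\to H^0(Z)\to K_1\to0\quad\text{and}\quad0\to C_0\to Z''\to K_1\to0.
\]
Both morphisms are the projection on $L_0$ and the identity on $K_1$. So $H^0(Z)$ and $Z''$ are the same pushout, which proves the claim.

Thus $Z\cong X$ if and only if each $p_i(\varepsilon_i)$ has middle term $X_i$. There are $a_{W_i}g_{W_i,K_i}^{Y_i}g_{C_i,W_i}^{L_i}$ maps $f_i$ with kernel, image and cokernel isomorphic to $K_i$, $W_i$ and $C_i$. Once all $f_i$ are chosen, \eqref{RP} counts the admissible values of $p_i(\varepsilon_i)$, and each value has $|\Ext^1(Y_{i+1},L_i)|/|\Ext^1(K_{i+1},C_i)|$ preimages. Multiplying gives \eqref{formula}.
\end{proof}

\subsection{}
Label a non-regular indecomposable module by its dimension vector, and a regular one by its tube, together with its top and length in that tube. Label an indecomposable $M[i]$ of $D^b(\A_k)$ by $i$ and the label of $M$. The only part of a label that depends on $k$ is the choice of an ordinary tube.

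Consider two tuples of objects, one in $D^b(\A_k)$ and one in $D^b(\A_{k'})$. They have the same \emph{type} if there is a degree-preserving bijection between the sets of ordinary tubes occurring in them, under which corresponding entries have indecomposable summands with the same labels and multiplicities.

Write $X^E=X\otimes_kE$. As in \cite{RZ}, a finite extension $E$ of $k$ is \emph{conservative} for a tuple if every indecomposable summand of every entry stays indecomposable over $E$.

\begin{lemma}\label{base}
A conservative field extension does not change the type of a tuple.
\end{lemma}

\begin{proof}
Extension of scalars is exact, preserves dimension vectors and commutes with $\Hom$ and $\Ext^1$. By (C1) and (C2), it preserves the labels of non-regular indecomposables and of simple objects of special tubes (for an oriented cycle this is evident).

Now let $M$ be regular, with $M^E$ indecomposable. If $M$ lies in a special tube, extending its composition series in that tube shows that $M^E$ has the same label. Suppose $M$ has length $\ell$ in an ordinary tube of degree $r$. Then $M^E$ is regular by (C1), and receives no non-zero map from a simple object of a special tube. So it lies in an ordinary tube. Since $\End M^E\cong(k_r\otimes_kE)[t]/(t^\ell)$ is local, the product of fields $k_r\otimes_kE$ is a single field, of degree $r$ over $E$. Hence the degree and length are again $r$ and $\ell$. Finally, two indecomposables in ordinary tubes lie in the same tube exactly when there is a non-zero map between them, and this condition is unchanged.
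\end{proof}

\section{Main result}

Let $\Lambda=\mathbb{Q}[T,T^{-1},(T^n-1)^{-1}:n\geq1]$. Elements of $\Lambda$ can be evaluated at every prime power, and $\Lambda$ is stable under $T\mapsto T^r$ for $r\geq1$.

\begin{definition}
Let $f$ assign a rational number to every $n$-tuple of objects of $D^b(\A_k)$, for every finite field $k$. We call $f$ \emph{uniform} if for each type there is $\varphi\in\Lambda$ such that $f(\bX)=\varphi(|k|)$ for all $k$ and all tuples $\bX$ of that type over $k$.
\end{definition}

Functions defined only on certain types, such as tuples of modules, are extended by zero. Sums and products of uniform functions are uniform. The type of a tuple determines the type of any tuple built from it by selecting entries and taking shifts, cohomology, direct sums, or the parts $M_\cP,M_\cR,M_\cI$. So such substitutions also preserve uniformity.

\begin{main}
For a Dynkin or tame quiver $Q$, the function $(X,Y,L)\mapsto F_{X,Y}^L$ is uniform. In particular, given $X,Y,L\in D^b(\A_k)$, there is $\varphi_{X,Y}^L\in\mathbb{Q}(T)$ with
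\[
\varphi_{X,Y}^L(|E|)=F_{X^E,Y^E}^{L^E}
\]
for every finite extension $E$ of $k$ that is conservative for $(X,Y,L)$.
\end{main}

The second assertion is the theorem of \cite{RZ}. It follows from the first by Lemma \ref{base}.

\begin{lemma}\label{hom}
The functions $|\Hom(X,Y)|$, $\{X,Y\}$ and $a_X$ are uniform, and so are their reciprocals.
\end{lemma}

\begin{proof}
Let $M,N$ be indecomposable modules. If they lie in one tube, which is uniserial, then $\dim\Hom(M,N)$ is determined by their tops and lengths and by the rank and degree of the tube. Otherwise $\Hom(M,N)$ or $\Ext^1(M,N)$ vanishes, so $\dim\Hom(M,N)=\max(\lr{M,N},0)$. The Euler form then gives $\dim\Ext^1(M,N)$. Hence $\dim\Hom(X,Y)$ depends only on the type of $(X,Y)$, which settles the first two functions.

Suppose the distinct indecomposable summands of $X$ have multiplicities $m_j$, and their endomorphism rings have residue fields $k_{r_j}$. Here $r_j$ is the degree of the tube for an ordinary tube, and $1$ in all other cases. Counting units modulo the radical gives $a_X=|\End X|\prod_j\prod_{s=1}^{m_j}(1-q^{-sr_j})$, the value of a unit of $\Lambda$.
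\end{proof}

\begin{lemma}\label{sum}
Let $f(\bX,U)$ be a uniform function of a tuple $\bX$ and a module $U$. Suppose it vanishes when $\dim U$ exceeds a bound depending only on the type of $\bX$. Then $\sum_Uf(\bX,U)$ is uniform.
\end{lemma}

\begin{proof}
Fix the type of $\bX$. Identify the ordinary tubes occurring in $\bX$ with those of one chosen tuple of this type, and let $m_r$ of them have degree $r$. Write $U=U'\oplus U''$, where $U''$ collects the summands in the remaining ordinary tubes. The possible $U'$ form a finite list that is independent of $k$ and $\bX$.

The module $U''$ is given by attaching non-empty partitions to some of the remaining tubes. Let $c_{r,\lambda}$ be the number of tubes of degree $r$ that carry $\lambda$. By the bound on $\dim U$, we need only consider a fixed finite set of arrays $c=(c_{r,\lambda})$. Put $c_r=\sum_\lambda c_{r,\lambda}$. The number of $U''$ with array $c$ is
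\[
\prod_r\binom{n_r(q)-m_r}{c_r}\frac{c_r!}{\prod_\lambda c_{r,\lambda}!}.
\]
This is a polynomial in $q$ by (C3). It remains correct when too few tubes are available, for it is then zero. The pair $(U',c)$ determines the type of $(\bX,U)$. So the sum is a fixed finite sum of products of such polynomials with elements of $\Lambda$, evaluated at $q$.
\end{proof}

\begin{proposition}\label{reduce}
If the Hall numbers $g_{M,N}^L$ are uniform, then so are the derived Hall numbers.
\end{proposition}

\begin{proof}
For a fixed type of $(X,Y,L)$, the sum \eqref{formula} involves a fixed finite number of modules, each of bounded dimension. Its summand is uniform by the hypothesis and Lemma \ref{hom}. Apply Lemma \ref{sum} to one variable at a time, and then use \eqref{defF} and Lemma \ref{hom}.
\end{proof}

From now on we deal only with modules. Consider families $h=(h_k)$, where $h_k$ lies in the Hall algebra of $\A_k$. Let $\UU$ be the set of families for which the coefficients of $[L]$ in $h_k[N]$ and in $[N]h_k$ are both uniform functions of $(N,L)$. Then $\UU$ is a $\Lambda$-algebra, with $T$ acting as $q$. Indeed, the coefficients for a product $hh'$ are sums, over modules $U$ with $\dim U\leq\dim L$, of products of coefficients for $h$ and $h'$, so Lemma \ref{sum} applies.

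A module $M$ with no summand in an ordinary tube has a counterpart with the same labels over every field, so it defines a family $[M]$. Another family is $\one_d$, the sum of all $[M]$ with $M$ of dimension vector $d$.

\begin{lemma}\label{one}
For every $d$ we have $\one_d\in\UU$.
\end{lemma}

\begin{proof}
Let $s(N,L)$ count the submodules of $L$ isomorphic to $N$, and let $s'(L,N)$ count those with quotient isomorphic to $N$. These are the coefficients of $[L]$ in $\one_d[N]$ and $[N]\one_d$ when the dimension vectors match, and otherwise the coefficients are zero. Sorting homomorphisms by the isomorphism class $U$ of their image gives
\begin{align*}
|\Hom(N,L)|&=a_N\,s(N,L)+\sum_{\dim U<\dim N}s'(N,U)\,a_U\,s(U,L),\\
|\Hom(L,N)|&=a_N\,s'(L,N)+\sum_{\dim U<\dim N}s'(L,U)\,a_U\,s(U,N).
\end{align*}
By Lemmas \ref{hom} and \ref{sum}, a simultaneous induction on $\dim N$ shows that $s$ and $s'$ are uniform.
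\end{proof}

\section{The cyclic quiver case}

In this section $\A_k=\J_m(k)$, with arrows $i\to i+1$ for $i\in\mathbb{Z}/m$. There are no ordinary tubes, so every module defines a family.

\begin{proposition}\label{cyclic}
For every module $M$ we have $[M]\in\UU$. Hence the Hall numbers of $\J_m(k)$ are uniform.
\end{proposition}

\begin{proof}
Let $S_e$ be the semisimple module of dimension vector $e$. For $d\neq0$ we have the identity (cf.\ \cite[Lemma 3.4]{Re06})
\[
\sum_{0\leq e\leq d}\Big(\prod_i(-1)^{e_i}q^{\binom{e_i}{2}}\Big)\one_{d-e}\,[S_e]=0.
\]
Indeed, let $L$ have dimension vector $d$ and socle $S_\sigma$, so that $\sigma\neq0$. By the $q$-binomial theorem, the coefficient of $[L]$ on the left is
\[
\prod_i\sum_{j=0}^{\sigma_i}(-1)^jq^{\binom j2}\genfrac{[}{]}{0pt}{}{\sigma_i}{j}_q
=\prod_i\prod_{j=0}^{\sigma_i-1}(1-q^j)=0.
\]
The term with $e=d$ is $[S_d]$ times a unit of $\Lambda$. So Lemma \ref{one} and induction on $d$ give $[S_d]\in\UU$.

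For general $M$ we use the familiar triangularity of radical filtrations (cf.\ \cite[Chapter II]{Mac} and \cite{VV}), arguing by induction on $\rho(M)=\sum_{j\geq0}\dim\rad^jM$. The layers $M^{(j)}=\rad^jM/\rad^{j+1}M$ determine $M$, because the dimension of $M^{(j)}$ at the vertex $i+j$ is the number of summands of $M$ with top at $i$ and length greater than $j$. By the first paragraph, the finite product $w=[M^{(0)}][M^{(1)}]\cdots$ lies in $\UU$.

The coefficient of $[L]$ in $w$ counts the filtrations $L=L^0\supseteq L^1\supseteq\cdots$, ending in zero, with $L^j/L^{j+1}\cong M^{(j)}$. In such a filtration $\rad^jL\subseteq L^j$, so $\rho(L)\leq\sum_j\dim L^j=\rho(M)$. Equality forces $L^j=\rad^jL$ for all $j$, and then $L\cong M$. Therefore
\[
w=[M]+\sum_{\rho(L)<\rho(M)}c_L(q)\,[L],
\]
where the index set is finite and independent of $k$. We can take $c_L\in\Lambda$, since $c_L(q)$ is the coefficient of $[L]$ in $w[0]$. By induction, $[M]\in\UU$.
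\end{proof}

With Proposition \ref{reduce}, this proves the Main Theorem for nilpotent representations of cyclic quivers.

\section{The general Dynkin and tame quiver cases}

We return to an arbitrary $\A_k$ as in Section 2.

\begin{lemma}\label{regular}
The function $g_{M,N}^L$ is uniform on triples of regular modules.
\end{lemma}

\begin{proof}
By (C2), it is the product of the Hall numbers of the components of $M,N,L$ in the individual tubes. By (C2), (C3) and Proposition \ref{cyclic}, each factor has the form $\varphi(q^r)$, where $\varphi\in\Lambda$ and $r$ are determined by the type.
\end{proof}

\begin{lemma}\label{nonregular}
If $M$ is preprojective or preinjective, then $[M]\in\UU$. Hence $g_{M,N}^L$ is uniform on triples in which at least one of $M,N$ is preprojective or preinjective.
\end{lemma}

\begin{proof}
We use Reineke's Harder--Narasimhan recursion \cite{Re03}. Call $d\neq0$ \emph{pure} if, over some field, it is the dimension vector of a module lying in a single block. By (C1), that block $\beta(d)$ is determined by $d$. Let $b_d$ be the sum of all $[N]$ with $N\in\beta(d)$ of dimension vector $d$. Decomposing modules according to blocks, and using (C4) and \eqref{split}, we get for pure $d$
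\[
\one_d=b_d+\sum b_{d_1}\cdots b_{d_n}.
\]
The sum is over all decompositions $d=d_1+\dots+d_n$ into $n\geq2$ pure vectors with $\beta(d_1)<\dots<\beta(d_n)$. This index set is finite and independent of $k$. So Lemma \ref{one} and induction on $d$ give $b_d\in\UU$. A non-regular block has at most one module of each dimension vector, so $[M]$ is a product of elements $b_d$, again by \eqref{split}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{reduce}, it suffices to show that $g_{M,N}^L$ is uniform.

First let $M=R$ be regular. An extension of $R$ by $N_\cP$ receives no non-zero map from a preinjective module. So it has the form $P'\oplus R'$, with $P'$ preprojective and $R'$ regular. By \eqref{split},
\[
[R][N]=[R][N_\cP][N_\cR][N_\cI]
=\sum_{P',R'}g_{R,N_\cP}^{P'\oplus R'}\,[P']\,\big([R'][N_\cR]\big)\,[N_\cI].
\]
Only regular modules occur in $[R'][N_\cR]$. Hence $g_{R,N}^L=0$ unless $L_\cI\cong N_\cI$, in which case
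\[
g_{R,N}^L=\sum_{R'\text{ regular}}g_{R,N_\cP}^{L_\cP\oplus R'}\;g_{R',N_\cR}^{L_\cR}.
\]
The first factor is uniform by Lemma \ref{nonregular}, and the second by Lemma \ref{regular}. Non-zero terms have $\dim R'\leq\dim L$, so the sum is uniform by Lemma \ref{sum}.

For arbitrary $M$ we have $[M]=[M_\cP][M_\cR][M_\cI]$, and therefore
\[
g_{M,N}^L=\sum_{U,V}g_{M_\cP,U}^L\;g_{M_\cR,V}^U\;g_{M_\cI,N}^V,
\]
with $\dim U,\dim V\leq\dim L$. The outer factors are uniform by Lemma \ref{nonregular}, and the middle one by the case just treated. Lemma \ref{sum} completes the proof.
\end{proof}

\end{document}
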